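\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Identifiability and nonparametric estimation \\
of Bernoulli random graph superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A sparse network with overlapping communities can be modeled as a union of
$m \sim \mu n$ Bernoulli random graphs, called layers, which are placed at
random on $n$ nodes and whose sizes and strengths follow a joint distribution
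$P$. It has been an open question whether $P$ is identifiable, and whether it
can be estimated without a parametric model. We construct a fully nonparametric
estimator based on one observed graph. Under a first moment condition on the
layer sizes, it consistently recovers $\mu P$ at all sizes $x \ge 4$ and positive
strengths, provided that layers of size $x$ take at most $(x-1)(x-2)/4$
different strengths, and at most $(1/4-\varepsilon)x^2$ for large $x$. This
covers every model in which strength is a function of size, including all power
laws. The bound $(x-1)(x-2)/4$ is optimal: beyond it, different parameters can
produce mutually contiguous graphs. For arbitrary $P$, the same estimator
recovers the frequencies of layers with $x$ nodes and at least $6x\ln x$ links
with asymptotic error $O(x^{-x})$.
\end{abstract}

\section{Introduction}

\paragraph{Overview and objectives.}
Many networks are formed by a large number of overlapping groups, of which the
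small ones tend to be tightly knit and the large ones loose \cite{YL}. The
superposition model of Bloznelis and Leskel\"a \cite{BL} describes such a network
by two parameters: the number $\mu$ of groups (layers) per node, and the joint
distribution $P$ of the size and the strength (link probability) of a layer.
Degrees, clustering, percolation thresholds and degree correlations have all
been computed in terms of $(\mu,P)$ \cite{BKL,BL}. Applying these formulas to
data requires solving the inverse problem, because usually only the union of the
layers is observed. Bloznelis, Karjalainen and Leskel\"a \cite[Section 5]{BKL}
posed this problem. They noted that neither positive nor negative results on
identifiability were available, and suggested that fully nonparametric
estimation of $P$ might be impossible. This article shows that it is possible
for a very wide class of distributions, and locates the boundary of that class.

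\paragraph{Main contributions.}
Let $\kappa(x)$ be the number of different strengths taken by layers of size $x$.
We prove that a minimum distance estimator, computed over \emph{all} finite
measures, is consistent when $\kappa(x) \le (x-1)(x-2)/4$ and
$\limsup \kappa(x)/x^2 < 1/4$ (Theorem~\ref{the:Estimation}). In particular, if
layers of size $x$ have frequency $p(x)$ and strength $q(x)$, then $\mu p(x)$ and
$q(x)$ are recovered at every size $x \ge 4$ that produces links. No
monotonicity, smoothness or lower bound is imposed on $q$, and $p$ only needs a
finite mean. The bound $(x-1)(x-2)/4$ is optimal (Theorem~\ref{the:Sharpness}).
Even an observer of the individual layers could not identify more than
$x(x-1)/4$ strengths, so to leading order the superposition costs nothing in
identifiability. For arbitrary $P$, the remaining uncertainty about large layers
with many links is superexponentially small (Theorem~\ref{the:Arbitrary}).

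The main difficulty is that local statistics of the graph reveal the connected
components of the layers rather than the layers themselves
(Theorem~\ref{the:Intensities}). A large weak layer falls apart into fragments
which look like small layers. This leads to a triangular system of moment
equations, in which each size is contaminated by all larger sizes. When sizes
are unbounded, there is no top equation to start from. The core of the article
is a uniqueness theorem for this infinite system
(Theorem~\ref{the:Identifiability}), proved by transferring moment bounds along
a doubly exponential sequence of sizes.

\paragraph{Related work.}
The closest earlier results are parametric. Consistent moment estimators were
given for binomial random intersection graphs in \cite{KL}, and for a
three-parameter model with binomial layer sizes and a constant strength in
\cite{KLL}. Subgraph counts of general superpositions are studied in
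\cite{BKL2,GKL}, and local limits of related models in \cite{HKV,Kurauskas}.
Replacing a disconnected building block by its components is an idea of
Bollob\'as, Janson and Riordan \cite{BJR}. Chandrasekhar and Jackson \cite{CJ}
identify and estimate the formation rates of a given finite list of subgraphs,
and Wegner and Olhede \cite{WO} propose a method for inferring such a list from
data. Identifiability of block models \cite{AMR} and nonparametric graphon
estimation \cite{BCCG} concern models where the latent variables belong to the
nodes. For a single layer size, our use of sign changes and of the interior of
the moment cone is classical \cite{KS,Lindsay,Teicher}. Fitting a mixing measure
to estimated moments by convex optimization is also a known method \cite{WY}.

\subsection{Notations}

\paragraph{Sets and numbers.}
We write $[n]=\{1,\dots,n\}$, $\Z_+=\{0,1,\dots\}$,
$(x)_r=x(x-1)\cdots(x-r+1)$, and $S_x=\binom{x}{2}$. The space of layer types is
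$\cT=\Z_+\times[0,1]$. The types able to produce a link form the set
$\cU=\{2,3,\dots\}\times(0,1]$.

\paragraph{Graphs.}
The link set of a graph $H$ is $E(H)$ and its automorphism group is $\Aut(H)$.
The Bernoulli graph $G(x,y)$ has $x$ nodes, and each pair is linked
independently with probability $y$.

\paragraph{Probability.}
For a measure $\nu$ on $\cT$, let $\nu_x$ be the measure on $(0,1]$ given by
$\nu_x(A)=\nu(\{x\}\times A)$. The total variation norm of a signed measure
$\rho$ is $\|\rho\|$. A finite signed measure $\rho$ on $(0,1]$ has \emph{at most
$d$ sign changes} if $Q\rho\ge0$ or $Q\rho\le0$ for some polynomial
$Q(y)=\prod_{i=1}^{j}(y-t_i)$ with $0\le j\le d$ and $t_i\in[0,1]$. Repeated roots
are allowed. We write $\Bin(N,y)(s)=\binom{N}{s}y^s(1-y)^{N-s}$. Two sequences of
probability measures are \emph{mutually contiguous} if the same sequences of
events have probability tending to zero under both.

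\section{Component counts and intensities}

\subsection{Empirical quantities}
\label{sec:Empirical}

Let $G$ be a graph on $[n]$. For a connected graph $H$, let $N_H$ be $|\Aut(H)|$
times the number of connected components of $G$ isomorphic to $H$. Let $N_\circ$
be the number of isolated nodes, and put
\[
 \hat\pi=\max\{N_\circ,1\}/n, \qquad \hat\lambda=-\ln\hat\pi .
\]
For $3\le r\le s\le S_r$, fix a graph $H_{rs}$ consisting of an $r$-cycle and
$s-r$ chords. Let $H_\ell$ be the path with $\ell\ge1$ links, and let
$\hat c_\ell=N_{H_\ell}/(n\hat\pi^{\ell+1})$. The \emph{empirical component
intensities} are defined by
\begin{equation}
 \label{eq:Empirical}
 \hat\Lambda_{rs}=\frac{N_{H_{rs}}}{n\hat\pi^{r}} \quad (s\ge r),
 \qquad
 \hat\Lambda_{\ell+1,\ell}
 =\hat c_\ell-\sum_{i=1}^{\ell-1}\hat\Lambda_{i+1,i}\,\hat c_{\ell-i}.
\end{equation}

\subsection{Model quantities}

The expected number of nonisolated nodes of $G(x,y)$ is
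\[
 w(x,y)=x\big(1-(1-y)^{x-1}\big)
\]
on $\cU$, and zero elsewhere. For $r\ge2$ and $r-1\le s\le S_r$, let
\[
 a_{rs}(x,y)=(x)_r\,y^s(1-y)^{S_r-s+r(x-r)}
\]
for $x\ge r$, and $a_{rs}(x,y)=0$ for $x<r$. If $H$ is connected with $r$ nodes and
$s$ links, then $a_{rs}(x,y)/|\Aut(H)|$ is the expected number of components of
$G(x,y)$ isomorphic to $H$. In particular,
\begin{equation}
 \label{eq:Basic}
 a_{rs}\le r!\,w, \qquad\text{and}\qquad 2y\le w(x,y)\le x \ \text{ on } \cU .
\end{equation}
For a measure $\nu$ on $\cT$ we define
\[
 \lambda(\nu)=\int w\,d\nu, \qquad \Lambda_{rs}(\nu)=\int a_{rs}\,d\nu .
\]
The numbers $\Lambda_{rs}(\nu)$ are the \emph{component intensities} of $\nu$. They
are finite whenever $\lambda(\nu)$ is finite.

\section{Random graph superposition model}

Let $P^{(n)}$ be a probability measure on $\{0,\dots,n\}\times[0,1]$. A layer is
generated by drawing a type $(X_n,Y_n)$ from $P^{(n)}$, choosing a uniformly random
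subset of $[n]$ of size $X_n$, and linking each pair in this subset independently
with probability $Y_n$. The graph $G_n$ has node set $[n]$, and its link set is the
union of the link sets of $m=m_n$ independent layers. Only $G_n$ is observed. In
particular, $m$ is unknown.

We work in the sparse regime of \cite{BKL,BL}: as $n\to\infty$,
\begin{equation}
 \label{eq:Regime}
 \frac mn\to\mu\in(0,\infty), \qquad P^{(n)}\to P \text{ weakly}, \qquad
 \E X_n\to\E X<\infty,
\end{equation}
where $(X,Y)$ has distribution $P$. Under \eqref{eq:Regime} the sizes $X_n$ are
uniformly integrable. The \emph{canonical sequence} for $(\mu,P)$ is the one where
$m=\lfloor\mu n\rfloor$ and $P^{(n)}$ is the law of $(\min\{X,n\},Y)$.

The parameter of interest is the finite measure
\[
 \nu=\mu P,
\]
which gives the number of layers of each type per node. Types outside $\cU$ leave
no trace in the graph, so the problem is to recover the measures $\nu_x$. The
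\emph{number of strengths} $\kappa(x)\in[0,\infty]$ is the number of support points of
$\nu_x$ in $(0,1)$, plus $\frac12$ if $1$ is a support point. Counting an endpoint as
one half is the usual convention for moment problems \cite{KS}.

\section{Main results}

\subsection{What the graph reveals}

The first result shows that the component intensities can always be estimated.
It also shows that parameters which share these intensities and differ only at
bounded sizes cannot be told apart by any method.

\begin{theorem}
\label{the:Intensities}
\begin{enumerate}[(i)]
\item Under \eqref{eq:Regime}, $\hat\lambda\to\lambda(\nu)$ and
$\hat\Lambda_{rs}\to\Lambda_{rs}(\nu)$ in probability for all $r\ge2$ and
$r-1\le s\le S_r$.
\item Let $P$ and $P'$ have finite mean layer sizes, and let $\nu=\mu P$ and
$\nu'=\mu'P'$ have the same component intensities. Assume that for some $K$ the
two measures coincide on $\{x>K\}$, and both give positive mass to
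$\{x\le K,\ y<1\}$. Then the laws of $G_n$ in the two canonical sequences are
mutually contiguous.
\end{enumerate}
\end{theorem}

\subsection{Identifiability}

The following deterministic result is the basis of our estimator. The measures
in it need not be finite.

\begin{theorem}
\label{the:Identifiability}
Let $\nu,\nu'$ be measures on $\cT$ such that $\lambda(\nu),\lambda(\nu')<\infty$ and
$\Lambda_{rs}(\nu)=\Lambda_{rs}(\nu')$ for all $r\ge3$ and $r-1\le s\le S_r$. Let
$x_0\ge3$. Assume that for every $x\ge x_0$ the signed measure
$y\nu'_x(dy)-y\nu_x(dy)$ has at most $d(x)$ sign changes, where
\begin{equation}
 \label{eq:Signs}
 d(x)\le S_{x-1} \ \text{ for all } x\ge x_0,
 \qquad \limsup_{x\to\infty}\frac{d(x)}{S_x}<1 .
\end{equation}
Then $\nu'_x=\nu_x$ for all $x\ge x_0$.
\end{theorem}

We mention three cases.
\begin{enumerate}[(a)]
\item \emph{No assumption on $\nu'$.} If $\kappa(x)<\infty$, let $Q$ have a double root
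at each atom of $\nu_x$ in $(0,1)$, and a simple root at $1$ if $1$ is an atom. Then
$Q\nu_x=0$, and $Q$ does not change sign on $(0,1]$. Because $\nu'_x\ge0$, we may take
$d(x)=2\kappa(x)$ for every $\nu'$.
\item \emph{Strength is a function of size in both models.} Here $d(x)=1$, and we
may take $x_0=3$.
\item \emph{Strength is beta distributed given size in both models,} with
parameters depending arbitrarily on the size. The logarithm of the ratio of the
densities has the form $c_0+c_1\ln y+c_2\ln(1-y)$. It is constant or has at most
one critical point in $(0,1)$. Hence $d(x)=2$, and we may take $x_0=4$.
\end{enumerate}

\subsection{Nonparametric estimation}

Let $\tilde\Lambda_{rs}$ be the point of $[0,r!(\hat\lambda+1)]$ nearest to
$\hat\Lambda_{rs}$. We measure the fit of a candidate $\nu'$ by
\[
 D_n(\nu')=\sum_{r\ge2}\frac{1}{2^r r!}\,
 \max_{r-1\le s\le S_r}\big|\Lambda_{rs}(\nu')-\tilde\Lambda_{rs}\big| .
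\]
Fix any positive sequence $\delta_n\to0$. Unless stated otherwise, let $\cF$ be the
class of all finite measures on $\cT$. The estimator $\hat\nu_n$ is any solution, up
to an error $\delta_n^2$ in the objective, of the convex problem
\begin{equation}
 \label{eq:Estimator}
 \text{minimize } \ D_n(\nu')+\delta_n\,\nu'(\cT)
 \quad\text{over } \nu'\in\cF \text{ with } \lambda(\nu')\le\hat\lambda+1 .
\end{equation}
Any such choice is measurable, because $G_n$ takes finitely many values.

\begin{theorem}
\label{the:Estimation}
Assume \eqref{eq:Regime}, and that for some $x_0\ge3$,
\begin{equation}
 \label{eq:Kappa}
 \kappa(x)\le\frac{(x-1)(x-2)}{4} \ \text{ for all } x\ge x_0,
 \qquad \limsup_{x\to\infty}\frac{\kappa(x)}{x^2}<\frac14 .
\end{equation}
\begin{enumerate}[(i)]
\item For every $x\ge x_0$ and every continuous function $\phi$ on $[0,1]$,
\[
 \int y^2\phi(y)\,\hat\nu_{n,x}(dy)\ \to\ \int y^2\phi(y)\,\nu_x(dy)
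 \qquad\text{in probability.}
\]
\item There is a choice of $(\delta_n)$, not depending on the model, with the
following property. If in addition $\pr(X\ge x_0,\,Y>0)=1$ and
$\sup_n\E X_n\ln(1+X_n)<\infty$, then $\hat\mu_n=\hat\nu_n(\cT)\to\mu$ and
$\hat\nu_n/\hat\mu_n\to P$ weakly, in probability.
\end{enumerate}
Claim (i) also holds when $\cF$ is a smaller class containing $\nu$, and
\eqref{eq:Kappa} is replaced by the condition that $\nu'_x-\nu_x$ has at most $d(x)$
sign changes for all $\nu'\in\cF$ and $x\ge x_0$, with $d$ satisfying
\eqref{eq:Signs}. (Put $\hat\nu_n=0$ if no candidate is feasible.)
\end{theorem}

The weight $y^2$ in (i) discounts layers of nearly zero strength, which are nearly
invisible. The next special case contains the power-law models of \cite{BKL,BL}
and the constant-strength models of \cite{KLL}. It follows from (i), because
$\kappa(x)\le1$ and $\int y^s\,d\nu_x=\mu p(x)q(x)^s$.

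\begin{corollary}
\label{the:Functional}
Assume \eqref{eq:Regime} with $P(dx,dy)=p(dx)\delta_{q(x)}(dy)$, where
$q:\Z_+\to[0,1]$ is arbitrary. Let $M_s=\int y^s\,\hat\nu_{n,x}(dy)$. For every $x\ge4$
with $p(x)q(x)>0$,
\[
 M_3/M_2\to q(x) \qquad\text{and}\qquad M_2^3/M_3^2\to\mu p(x)
 \qquad\text{in probability.}
\]
If $\cF$ is restricted to measures with one strength per size, this also holds
for $x=3$.
\end{corollary}

\subsection{Optimality of the bound}

\begin{theorem}
\label{the:Sharpness}
Let $\mu>0$, let $P$ have a finite mean layer size, and let $x\ge3$. Assume that
\begin{enumerate}[(a)]
\item $\kappa(x)>x(x-1)/4$, or
\item $\kappa(j)>(j-1)(j-2)/4$ for all $2\le j\le x$.
\end{enumerate}
Then there is a parameter $\nu'=\mu'P'$ with a finite mean layer size and with
$\nu'_x\ne\nu_x$, such that the laws of $G_n$ in the two canonical sequences are
mutually contiguous. Hence no estimator of $\nu_x$ is consistent, in the sense of
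Theorem~\ref{the:Estimation}:(i), for both parameters.
\end{theorem}

Theorem~\ref{the:Estimation}:(i) assumes nothing about the sizes below $x_0$.
Therefore (b) shows, for each $x_0\ge3$, that its conclusion can fail as soon as
$\kappa(x_0)$ exceeds the bound in \eqref{eq:Kappa}. For example, in
Corollary~\ref{the:Functional} the measure $\nu_3$ cannot be estimated without
structural knowledge if $p(2)q(2)>0$, $p(3)>0$ and $0<q(3)<1$.

\subsection{Arbitrary layer type distributions}

When exact identification fails, large layers are still very nearly identified.
For $s\ge1$, the limiting number per node of layers with $x$ nodes and $s$ links is
\[
 b_{xs}(\nu)=\int\Bin(S_x,y)(s)\,\nu_x(dy).
\]

\begin{theorem}
\label{the:Arbitrary}
Assume only \eqref{eq:Regime}. Then for every fixed $x\ge2$,
\[
 \sum_{s\ge6x\ln x}\big|b_{xs}(\hat\nu_n)-b_{xs}(\nu)\big|
 \ \le\ (1+\mu\E X)\,x^{-x}+o_\pr(1).
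\]
\end{theorem}

If layer sizes follow a power law and strengths are of order $x^{-\beta}$ with
$\beta<1$, then almost all large layers have more than $6x\ln x$ links, and the error
bound is negligible compared with their frequency.

\section{Discussion}

The results answer the identifiability question of \cite{BKL}. The parameter is
not identifiable everywhere, but it can be estimated nonparametrically wherever
the number of strengths obeys \eqref{eq:Kappa}. Three matters remain open.

(i) We do not know whether the second condition in \eqref{eq:Kappa} can be dropped.
It matters only when $\kappa(x)=(1/4-o(1))x^2$ along an infinite sequence of sizes.

(ii) Theorem~\ref{the:Intensities}:(ii) concerns parameters that differ at bounded
sizes. We make no contiguity claim for parameters that differ at infinitely many
sizes.

(iii) We prove consistency but no rate of convergence, and the sequence $\delta_n$
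in Theorem~\ref{the:Estimation}:(ii) is obtained by compactness. Counting small
components makes the method insensitive to heavy tails, because a layer of size
$x$ affects at most $x$ components. On the other hand, such components are rare
when $\lambda(\nu)$ is large. Theorem~\ref{the:Estimation}:(i) and
Theorem~\ref{the:Arbitrary} hold, with the same proofs, for any other consistent
estimators of $\lambda(\nu)$ and $\Lambda_{rs}(\nu)$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{the:Intensities}:(i)}

Write $\lambda=\lambda(\nu)$ and $\Lambda_{rs}=\Lambda_{rs}(\nu)$, and let
\[
 c_\ell=\sum_{j\ge1}\ \sum_{\substack{\ell_1+\dots+\ell_j=\ell\\ \ell_i\ge1}}\
 \prod_{i=1}^j\Lambda_{\ell_i+1,\ell_i}.
\]
Then $c_\ell=\Lambda_{\ell+1,\ell}+\sum_{i=1}^{\ell-1}\Lambda_{i+1,i}c_{\ell-i}$. In view of
\eqref{eq:Empirical}, it suffices to show that in probability
\begin{equation}
 \label{eq:Counts}
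 \frac{N_\circ}{n}\to e^{-\lambda},\qquad
 \frac{N_{H_{rs}}}{n}\to e^{-r\lambda}\Lambda_{rs},\qquad
 \frac{N_{H_\ell}}{n}\to e^{-(\ell+1)\lambda}c_\ell .
\end{equation}

Let $H$ be a connected graph on $[r]$, $r\ge1$. Deleting a layer of size $x$ affects
only the components meeting its node set, so it changes $N_H$ by at most $r!\,x$.
Replacing all layers larger than $M$ by empty layers therefore changes $N_H/n$ by
at most $r!\frac mn\E[X_n1(X_n>M)]$ in mean. This tends to zero as $M\to\infty$,
uniformly in $n$. By dominated convergence, the limits in \eqref{eq:Counts} for the
truncated measure tend to those for $\nu$. We may thus assume that $X_n\le M$.
Resampling one layer then changes $N_H$ by at most $2r!M$, and the Efron--Stein
inequality \cite[Theorem 3.1]{BLM} gives $\Var N_H=O(n)$. It remains to compute the
means.

A given node is nonisolated in a given layer with probability $\E w(X_n,Y_n)/n$.
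This proves the first limit. For $r\ge2$, let the \emph{trace} $T$ of a layer be the
set of its links having an endpoint in $[r]$. A layer contains $v$ given nodes with
probability $O(n^{-v})$. Hence
\[
 \pr(T\ne\emptyset)=\frac rn\,\E w(X_n,Y_n)+O(n^{-2}),
\]
and $\pr(T=J)=O(n^{-v})$ for a nonempty set $J\subset E(H)$ covering $v$ nodes. If $J$ is
connected and has $e$ links, then
\[
 \pr(T=J)=\frac{\E a_{ve}(X_n,Y_n)}{(n)_v}+O(n^{-v-1}).
\]
Indeed, the main term is the probability that $J$ is a component of the layer, and
this event differs from $\{T=J\}$ only if the layer contains a further node of $[r]$.

The graph $H$ is a component of $G_n$ exactly when the union of the traces is $E(H)$.
Therefore
\[
 \frac{\E N_H}{(n)_r}=\sum_{j\ge1}\binom mj\pr(T=\emptyset)^{m-j}
 \sum_{(J_1,\dots,J_j)}\ \prod_{i=1}^j\pr(T=J_i),
\]
where the $J_i$ are nonempty with union $E(H)$. The $j$-th term is at most $(C/n)^j$
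for a constant $C$, so the terms with $j\ge r$ contribute $O(n^{-r})$. For $j<r$, a
tuple in which $J_i$ covers $v_i$ nodes contributes $O(n^{-\sum_i(v_i-1)})$.

Consider the bipartite graph joining each index $i$ to the nodes covered by $J_i$.
It is connected and has $r+j$ vertices and $\sum_iv_i$ edges. Hence
$\sum_i(v_i-1)\ge r-1$, with equality if and only if it is a tree. In the case of
equality the $J_i$ are disjoint. They are also connected, since otherwise splitting
one of them would violate the inequality. Moreover, if $j\ge2$, then a node covered
by two of the sets is a cut node of $H$.

The graph $H_{rs}$ has no cut node, so only $j=1$ contributes to the leading order
$n^{1-r}$. For a path, the contributing tuples are the $j!$ orderings of each
partition into $j$ subpaths. Finally, $\pr(T=\emptyset)^{m-j}\to e^{-r\lambda}$ and
$\frac mn\E a_{ve}(X_n,Y_n)\to\Lambda_{ve}$. This yields \eqref{eq:Counts}. \qed

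\subsection{Proof of Theorem~\ref{the:Intensities}:(ii)}

Let $n>K$. Call a layer \emph{small} if its size is at most $K$, and \emph{large}
otherwise. A \emph{piece} is a component of a small layer having at least two
nodes. We first compare the numbers of pieces in the two models, and then their
positions.

\paragraph{Numbers of pieces.}
By assumption, $\int_{x\le K}a_{rs}\,d\nu=\int_{x\le K}a_{rs}\,d\nu'$ for all $r,s$. Hence the
finite set $\cH$ of isomorphism classes that can occur as pieces is the same in both
models. Let $\xi_k$ be the vector which counts the pieces of layer $k$ in each class
of $\cH$. If large layers have positive probability, we append a coordinate
indicating that layer $k$ is large. The sum $\Xi_n=\xi_1+\dots+\xi_m$ has mean
$nv+O(1)$, with the same vector $v$ in both models.

The vector $\xi_k$ is bounded, and its law does not depend on $n$. It equals zero with
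positive probability, because $\{x\le K,\ y<1\}$ has positive mass. It also equals
each unit vector with positive probability. Indeed, if a class can occur in a
layer of strength $y<1$, it can occur with all other pairs unlinked, and a layer of
strength one has at most one piece.

We use the lattice local limit theorem \cite[Theorem 22.1]{BR}: for i.i.d.\ bounded
vectors in $\Z^D$ whose support contains zero and the unit vectors,
\[
 \sup_{t\in\Z^D}\Big|m^{D/2}\,\pr(\Xi_n=t)
 -\varphi\big((t-m\E\xi_1)/\sqrt m\big)\Big|\to0,
\]
where $\varphi$ is a nondegenerate centered Gaussian density. Thus, for each fixed $C$,
both models give probability of exact order $n^{-D/2}$ to all lattice points $t$ with
$|t-nv|\le C\sqrt n$, uniformly in $t$. Because $(\Xi_n-nv)/\sqrt n$ is tight, the two
laws of $\Xi_n$ are mutually contiguous.

Define a \emph{modified model} as follows. Given $\Xi_n$, place all pieces
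independently and uniformly at random in $[n]$, and add the prescribed number of
independent large layers. This mechanism is the same for both parameters, so the
two modified graphs are mutually contiguous. It remains to compare each model
with its own modification.

\paragraph{Positions of pieces.}
Condition on $\xi=(\xi_1,\dots,\xi_m)$. The large layers play no role in what follows.
Let $\Pi$ be the list of independently placed pieces. Give layer $k$ one slot for each
piece counted by $\xi_k$, and for each class assign the pieces to the slots by an
independent uniform bijection. Let $\cB$ be the event that pieces assigned to the
same layer are node-disjoint. The original model is obtained by conditioning on
$\cB$, given $\xi$. The density of the original law of $(\xi,\Pi)$ with respect to the
modified law is therefore
\[
 \pr(\cB\mid\xi,\Pi)\,/\,\pr(\cB\mid\xi).
\]
It is bounded from above, because $\pr(\cB\mid\xi)\ge(1-K^2/n)^m$. Mutual contiguity
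follows once we show that $\pr(\cB\mid\xi,\Pi)$ is bounded away from zero in
probability under the modified law.

Let $h_a$ be the number of other pieces which meet piece $a$. It is stochastically
dominated by $\Bin(Km,K^2/n)$. Hence $\sum_ah_a^2=O_\pr(n)$, which gives
$\sum_ah_a=O_\pr(n)$ and $\max_ah_a=o_\pr(n)$. There is a constant $c>0$ such that,
with probability tending to one, each class is the only piece of at least $cn$
layers.

On this event, fill the slots one at a time, starting with the layers having two
or more slots. Each piece for such a layer is uniform among at least $cn$ remaining
pieces. The conditional probability $p_i$ that step $i$ creates an overlap is thus at
most $(cn)^{-1}\sum h_a$, the sum being over the pieces already in the current
layer. Along every history,
\[
 p_i\le\frac{K\max_ah_a}{cn}, \qquad \sum_ip_i\le\frac{K}{cn}\sum_ah_a .
\]
Now $\pr(\cB\mid\xi,\Pi)$ is the mean of $\prod_i(1-p_i)$ under the procedure which
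chooses each piece uniformly among those creating no overlap. With probability
tending to one all $p_i$ are at most $\frac12$, and then
\[
 \pr(\cB\mid\xi,\Pi)\ \ge\ \exp\Big(-\frac{2K}{cn}\sum_ah_a\Big)=e^{-O_\pr(1)} .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{the:Identifiability}}
\label{sec:Uniqueness}

Throughout this section $\lambda(\nu),\lambda(\nu')<\infty$, and
\[
 \rho_x(dy)=y\,\nu'_x(dy)-y\,\nu_x(dy), \qquad x\ge2 .
\]
By \eqref{eq:Basic},
\begin{equation}
 \label{eq:Mass}
 \sum_{x\ge2}\|\rho_x\|\le\tfrac12\big(\lambda(\nu)+\lambda(\nu')\big).
\end{equation}
Most of the argument uses only the components that contain a cycle, that is, the
condition
\begin{equation}
 \label{eq:Cyclic}
 \Lambda_{rs}(\nu)=\Lambda_{rs}(\nu') \qquad\text{for } 3\le r\le s\le S_r .
\end{equation}

The strategy is as follows. Lemma~\ref{the:Elimination} bounds the high moments of
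$\rho_r$ by damped low moments of the measures $\rho_x$ with $x$ much larger than $r$.
Lemma~\ref{the:Localization} uses the bound on sign changes to control these low
moments by the high moments of $\rho_x$. On the scale of $s$-th roots of $s$-th moments,
one such step from size $r$ to size $r^{3/2}$ loses little more than a constant factor,
while the damping gains a power of $r$. Iteration forces $\rho_x=0$ for large $x$
(Proposition~\ref{the:Tail}). We begin with a classical fact.

\begin{lemma}
\label{the:Zero}
If a finite signed measure $\rho$ on $(0,1]$ has at most $d$ sign changes, and
$\int y^s\,d\rho=0$ for $s=\sigma,\dots,\sigma+d$, where $\sigma\in\Z_+$, then $\rho=0$.
\end{lemma}
\begin{proof}
Let $Q$ be as in the definition of sign changes. Since $\int y^\sigma Q\,d\rho=0$, we have
$Q\rho=0$. So $\rho$ is carried by at most $d$ points of $(0,1]$, and its weights solve a
homogeneous Vandermonde system. \qed
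\end{proof}

\begin{lemma}[Elimination of intermediate sizes]
\label{the:Elimination}
Assume \eqref{eq:Cyclic}. Let $3\le r\le R$ be integers, and let
$f\in\spn\{y^s:R\le s\le S_r-1\}$. Then
\[
 \Big|\int f\,d\rho_r\Big|\ \le\ \sum_{x>R}(2x)^R
 \max_{r(x-r)\le L\le S_x}\Big|\int f(y)(1-y)^L\,\rho_x(dy)\Big|,
\]
where the maximum is over integers $L$.
\end{lemma}
\begin{proof}
For $j\ge3$, the polynomials $y^{s-1}(1-y)^{S_j-s}$ with $j\le s\le S_j$ span the space
$V_j=\spn\{y^s:j-1\le s\le S_j-1\}$. Hence \eqref{eq:Cyclic} gives
\begin{equation}
 \label{eq:Level}
 \int g\,d\rho_j=-\sum_{x>j}\binom xj\int g(y)(1-y)^{j(x-j)}\,\rho_x(dy),
 \qquad g\in V_j .
\end{equation}
The series converges absolutely by \eqref{eq:Basic}. Apply \eqref{eq:Level} with $j=r$
and $g=f$, and apply it again to every resulting term of size at most $R$, until no
such term is left.

To see that this is allowed, consider the term reached along the sizes
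$r=j_0<j_1<\dots<j_i$. Its integrand is $f(y)(1-y)^{L_i}$, where
$L_i=\sum_{h=1}^ij_{h-1}(j_h-j_{h-1})$. Because $j(j'-j)\le S_{j'}-S_j$ for $j<j'$,
\[
 r(j_i-r)\le L_i\le S_{j_i}-S_r .
\]
So the integrand has degree at most $S_{j_i}-1$ and is divisible by $y^R$. It belongs to
$V_{j_i}$ whenever $j_i\le R$.

The final terms correspond to chains $r=j_0<\dots<j_{l-1}\le R<j_l=x$. For given $x$
there are at most $2^R$ chains. The coefficient of a chain has absolute value
\[
 \prod_{i=1}^l\binom{j_i}{j_{i-1}}\le\frac{x!}{(x-j_{l-1})!}\le x^R,
\]
and the claim follows. \qed
\end{proof}

The next lemma says that a measure with few sign changes and small high moments
behaves as if it were concentrated near zero. No separation of the sign changes
is required.

\begin{lemma}[From high moments to low moments]
\label{the:Localization}
Let $\rho$ be a signed measure on $(0,1]$ with $\|\rho\|\le1$ and at most $d$ sign changes.
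Let $\sigma\ge1$ be an integer and $0\le Z\le1$, and assume that
\[
 \Big|\int y^s\,d\rho\Big|\le Z^s \qquad\text{for } s=\sigma,\dots,\sigma+d .
\]
Then for all integers $1\le s\le\sigma$ and $L\ge0$,
\[
 \Big|\int y^s(1-y)^L\,d\rho\Big|\le2\big(64\cdot2^{(d+L+1)/\sigma}Z\big)^s .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{the:Zero} we may assume that $Z>0$. Let $\Omega$ be the closed complex disc
with center $1$ and radius $1+Z$, and let $\|\cdot\|_\Omega$ be the supremum norm on it. We
first show that for every function $g$ analytic in a neighborhood of $\Omega$,
\begin{equation}
 \label{eq:Analytic}
 \Big|\int y^\sigma g(y)\,d\rho\Big|\le2^{d+1}Z^\sigma\|g\|_\Omega .
\end{equation}
Let $t_1,\dots,t_j\in[0,1]$, $j\le d$, be the roots in the definition of sign changes.
Put $Q_i(y)=\prod_{h\le i}(y-t_h)$ and $A_i=\prod_{h\le i}(Z+t_h)$. Expanding $Q_i$ into
monomials gives
\[
 \Big|\int y^\sigma Q_i\,d\rho\Big|\le Z^\sigma A_i, \qquad 0\le i\le j .
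\]
Define $g_0=g$ and $g_i(\zeta)=(g_{i-1}(\zeta)-g_{i-1}(t_i))/(\zeta-t_i)$. On the boundary of
$\Omega$ we have $|\zeta-t_i|\ge Z+t_i$, so the maximum principle gives
$\|g_i\|_\Omega\le2^i\|g\|_\Omega/A_i$. Now integrate Newton's formula
\[
 g=\sum_{i=0}^{j-1}g_i(t_{i+1})\,Q_i+g_jQ_j
\]
against $y^\sigma\rho(dy)$. The $i$-th term of the sum contributes at most
$2^iZ^\sigma\|g\|_\Omega$ in absolute value. Since $Q_j\rho$ has constant sign, the last term
contributes at most
$\|g_j\|_\Omega\,|\int y^\sigma Q_j\,d\rho|\le2^jZ^\sigma\|g\|_\Omega$. This proves
\eqref{eq:Analytic}.

Next let $W=16\cdot2^{(d+L+1)/\sigma}Z$, and define the cutoff function
\[
 \chi(y)=\sum_{i=\sigma}^{2\sigma}\binom{2\sigma}{i}
 \frac{y^iW^{2\sigma-i}}{(y+W)^{2\sigma}} .
\]
For $y>0$ this is a binomial tail probability, and
$0\le1-\chi(y)\le\min\{1,(4W/y)^\sigma\}$. Because $s\le\sigma$, it follows that
$y^s(1-\chi(y))\le(4W)^s$. Hence
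\begin{equation}
 \label{eq:Near}
 \Big|\int y^s(1-y)^L(1-\chi(y))\,d\rho\Big|\le(4W)^s .
\end{equation}
On the other hand, $y^s(1-y)^L\chi(y)=y^\sigma g(y)$ with
\[
 g(\zeta)=(1-\zeta)^L\sum_{i=\sigma}^{2\sigma}\binom{2\sigma}{i}
 \frac{\zeta^{i-\sigma+s}\,W^{2\sigma-i}}{(\zeta+W)^{2\sigma}} .
\]
On $\Omega$ we have $\operatorname{Re}\zeta\ge-Z\ge-W/2$, so that $|\zeta|\le|\zeta+W|$ and
$|\zeta+W|\ge W/2$. As $0\le i-\sigma+s\le2\sigma$, each fraction in the sum has modulus at
most $4^\sigma W^{s-\sigma}$. Also $|1-\zeta|\le2$. Thus
$\|g\|_\Omega\le2^L16^\sigma W^{s-\sigma}$, and \eqref{eq:Analytic} gives
\[
 \Big|\int y^s(1-y)^L\chi(y)\,d\rho\Big|
 \le2^{d+L+1}(16Z/W)^\sigma\,W^s=W^s .
\]
Adding this to \eqref{eq:Near} gives the bound $2(4W)^s$, as claimed. \qed
\end{proof}

\begin{proposition}
\label{the:Tail}
Assume \eqref{eq:Cyclic}, and that $\rho_x$ has at most $d(x)$ sign changes for all large
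$x$, where $\limsup d(x)/S_x<1$. Then $\rho_x=0$ for all large $x$.
\end{proposition}
\begin{proof}
By \eqref{eq:Mass} we may scale both measures so that $\|\rho_x\|\le1$ for all $x$. Choose
$\varepsilon>0$ such that $\sigma_x=\lceil\varepsilon x^2\rceil$ satisfies
$\sigma_x+d(x)\le S_x-1$ for all large $x$. For large $x$ and $r$, define
\[
 Z_x=\max_{\sigma_x\le s\le S_x-1}\Big|\int y^s\,d\rho_x\Big|^{1/s},
 \qquad Z_r^*=\sup_{x\ge r}Z_x\ \le\ 1 .
\]
If $L\le S_x$, then $(d(x)+L+1)/\sigma_x\le1/\varepsilon$. So Lemma~\ref{the:Localization}
gives, with $B=128\cdot2^{1/\varepsilon}$,
\begin{equation}
 \label{eq:BoundOne}
 \Big|\int y^s(1-y)^L\,d\rho_x\Big|\le(BZ_x)^s,
 \qquad 1\le s\le\sigma_x,\quad 0\le L\le S_x .
\end{equation}

Let $R=\lceil r^{3/2}\rceil$. For large $r$ we have $2r\le R\le\sigma_r-2$, and
$S_r\le\sigma_x$ for all $x>R$. Fix $s$ with $\sigma_r\le s\le S_r-1$. Let $x>R$ and
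$r(x-r)\le L\le S_x$. Then $L\ge rx/2$ and $s\le r^2/2$, so that for $y\in[0,1]$,
\begin{equation}
 \label{eq:BoundTwo}
 y^s(1-y)^L\le y^se^{-Ly}\le(s/L)^s\le(r/x)^s .
\end{equation}
Put $\theta_r=\min\{r^{-1/2},BZ_R^*\}$, and note that $r/x\le r^{-1/2}$. By
\eqref{eq:BoundOne} and \eqref{eq:BoundTwo},
\[
 \Big|\int y^s(1-y)^L\,d\rho_x\Big|\le\min\{r/x,\,BZ_x\}^s
 \le(r/x)^{R+2}\,\theta_r^{\,s-R-2}.
\]
Lemma~\ref{the:Elimination} with $f(y)=y^s$ now yields
\[
 \Big|\int y^s\,d\rho_r\Big|
 \le2^Rr^{R+2}\,\theta_r^{\,s-R-2}\sum_{x>R}x^{-2}
 \le(2r)^{R+2}\,\theta_r^{\,s-R-2}.
\]
Here $(R+2)/s=O(r^{-1/2})$ uniformly in $s$. Taking $s$-th roots, we obtain
$Z_r\le2\theta_r^{1-r^{-1/4}}$ for all large $r$. The right side is nonincreasing in $r$,
because $\theta_r\le1$ is nonincreasing. Hence there is an integer $r_0\ge16$ such that
\begin{equation}
 \label{eq:Recursion}
 Z_r^*\le2\min\big\{r^{-1/2},\,BZ^*_{\lceil r^{3/2}\rceil}\big\}^{1-r^{-1/4}}
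 \qquad\text{for all } r\ge r_0 .
\end{equation}

Let $r_{i+1}=\lceil r_i^{3/2}\rceil$ and $u_i=-\ln Z^*_{r_i}\in[0,\infty]$. The two terms of
the minimum in \eqref{eq:Recursion} give
\[
 u_i\ge\tfrac14\ln r_i-\ln2,
 \qquad
 u_i\ge(1-r_i^{-1/4})\,u_{i+1}-\ln(2B).
\]
Since $\ln r_i\ge(3/2)^i\ln r_0$, the product $\gamma=\prod_{i\ge0}(1-r_i^{-1/4})$ is
positive. Iterating the second inequality and then using the first, we find that
for every $i$,
\[
 u_0\ \ge\ \gamma u_i-i\ln(2B)\ \ge\ \frac\gamma4\Big(\frac32\Big)^i\ln r_0-\ln2-i\ln(2B).
\]
The right side tends to infinity with $i$. Thus $Z^*_{r_0}=0$, and Lemma~\ref{the:Zero}
shows that $\rho_x=0$ for all $x\ge r_0$. \qed
\end{proof}

We can now complete the proof of Theorem~\ref{the:Identifiability}. If the claim
fails, then by Proposition~\ref{the:Tail} there is a largest $x\ge x_0$ with $\rho_x\ne0$.
For this $x$, the equations $\Lambda_{xs}(\nu)=\Lambda_{xs}(\nu')$ reduce to
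\[
 \int y^{s-1}(1-y)^{S_x-s}\,d\rho_x=0, \qquad x-1\le s\le S_x .
\]
Hence the moments of $\rho_x$ of orders $x-2,\dots,S_x-1$ vanish. Their number is
$S_{x-1}+1\ge d(x)+1$, so $\rho_x=0$ by Lemma~\ref{the:Zero}. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{the:Estimation}}
\label{sec:EstimationProof}

We use compactness. The point requiring care is that a candidate measure may move
mass to ever larger and weaker layers, which in the limit produce tree components
but no cycles. Part (ii) of the next lemma deals with this.

\begin{lemma}
\label{the:Compactness}
Let $\nu$ and $\nu_n$ be finite measures on $\cT$ such that $\lambda(\nu)<\infty$,
$\limsup_n\lambda(\nu_n)\le C<\infty$, and $\Lambda_{rs}(\nu_n)\to\Lambda_{rs}(\nu)$ for all $r,s$.
\begin{enumerate}[(i)]
\item Every subsequence has a further subsequence along which
\begin{equation}
 \label{eq:Vague}
 \int y^2\phi\,d\nu_{n,x}\to\int y^2\phi\,d\nu'_x
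 \qquad\text{for all } x\ge2 \text{ and } \phi\in C[0,1],
\end{equation}
where $\nu'$ is a measure on $\cU$ satisfying $\lambda(\nu')\le C$ and \eqref{eq:Cyclic}.
\item If $\nu_{n,x}-\nu_x$ has at most $d(x)$ sign changes for all $n$ and all
$x\ge x_0\ge3$, and \eqref{eq:Signs} holds, then $\nu'_x=\nu_x$ for all $x\ge x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For large $n$ the measures $w\nu_n$ have bounded mass on the locally compact space
$\cU$. Along a subsequence they converge vaguely to a measure of mass at most $C$, which
we write as $w\nu'$. For fixed $x$, the function $y^2\phi(y)/w(x,y)$ is continuous on
$(0,1]$ and tends to zero as $y\to0$. This gives \eqref{eq:Vague}. For $r\ge3$ we have
$s\ge2$, and therefore
\[
 e_{rs}:=\Lambda_{rs}(\nu)-\Lambda_{rs}(\nu')
 =\lim_{M\to\infty}\lim_{n}\int_{x>M}a_{rs}\,d\nu_n .
\]
Write $u=xy$. On $\cU$ we have $w\ge x(1-e^{-u/2})\ge xu/(3+3u)$, and for $x\ge2r$ we have
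$a_{rs}\le x^{r-s}u^se^{-u}$. Hence
\begin{equation}
 \label{eq:Ratio}
 a_{rs}\le3x^{r-1-s}u^{s-1}(1+u)e^{-u}\,w \qquad\text{for } x\ge2r .
\end{equation}
For $s\ge r$ the factor in front of $w$ is $O(1/x)$ uniformly in $y$. So $e_{rs}=0$, which
is \eqref{eq:Cyclic}.

(ii) Fix $x\ge x_0$. Along a further subsequence, the polynomials $Q_n$ in the
definition of sign changes have a fixed degree and convergent roots, and the
measures $Q_n(\nu_{n,x}-\nu_x)$ have a fixed sign. Testing against nonnegative continuous
functions with compact support in $(0,1]$ shows that $y\nu'_x-y\nu_x$ has at most $d(x)$
sign changes. By Proposition~\ref{the:Tail} there is $K\ge3$ such that $\nu'_x=\nu_x$ for
all $x\ge K$. In particular, $e_{K,K-1}=0$.

Let $r\ge3$ and $\eta>0$. By \eqref{eq:Ratio} there is a compact interval
$I\subset(0,\infty)$ such that $a_{r,r-1}\le\eta w$ when $x\ge2r$ and $u\notin I$. Uniformly for
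$u\in I$ we have $a_{K,K-1}/x\to u^{K-1}e^{-Ku}>0$ as $x\to\infty$, whereas
$a_{r,r-1}\le r!\,x$. So for some constant $C_\eta$, for all large $x$ and all $y$,
\[
 a_{r,r-1}\le\eta w+C_\eta\,a_{K,K-1}.
\]
It follows that $0\le e_{r,r-1}\le\eta C+C_\eta e_{K,K-1}=\eta C$. Since $\eta$ is arbitrary,
$e_{r,r-1}=0$. All assumptions of Theorem~\ref{the:Identifiability} now hold, and it
gives the claim. \qed
\end{proof}

\paragraph{Proof of claim (i).}
Realize the graphs $G_n$ on one probability space. By
Theorem~\ref{the:Intensities}:(i), every subsequence has a further subsequence along
which almost surely $\hat\lambda\to\lambda(\nu)$ and $\hat\Lambda_{rs}\to\Lambda_{rs}(\nu)$ for all
$r,s$. It suffices to prove almost sure convergence along such a subsequence.

By \eqref{eq:Basic}, also $\tilde\Lambda_{rs}\to\Lambda_{rs}(\nu)$, and dominated convergence gives
$D_n(\nu)\to0$. The measure $\nu$ is eventually feasible in \eqref{eq:Estimator}. Therefore
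\[
 D_n(\hat\nu_n)\le D_n(\nu)+\delta_n\mu+\delta_n^2\to0 .
\]
Thus Lemma~\ref{the:Compactness} applies to $\hat\nu_n$ with $C=\lambda(\nu)+1$. Under
\eqref{eq:Kappa}, the hypothesis of its second part holds with $d(x)=2\kappa(x)$, by case
(a) after Theorem~\ref{the:Identifiability}. For a smaller class $\cF$ it holds by
assumption. Every limit point of $\hat\nu_n$ in the sense of \eqref{eq:Vague} therefore
agrees with $\nu$ at all sizes $x\ge x_0$. This proves (i) and the last assertion of the
theorem.

\paragraph{Proof of claim (ii).}
Let $\nu^{(n)}=\frac mnP^{(n)}$. Under \eqref{eq:Regime}, uniform integrability gives
$\lambda(\nu^{(n)})\to\lambda(\nu)$ and $\Lambda_{rs}(\nu^{(n)})\to\Lambda_{rs}(\nu)$. Hence
$D_n(\nu^{(n)})\to0$ in probability.

For $C\ge2$, let $\eta_n(C)$ be the supremum of $\E\min\{1,D_n(\nu^{(n)})\}$ over all models on
$n$ nodes with $1/C\le m/n\le C$ and $\E X_n\ln(1+X_n)\le C$. Every sequence of such models
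has a subsequence satisfying \eqref{eq:Regime}, so $\eta_n(C)\to0$ for each $C$. Choose
$C_n\to\infty$ so slowly that $\eta_n(C_n)\to0$, and let
$\delta_n=(\eta_n(C_n)+1/n)^{1/2}$. Then $D_n(\nu^{(n)})=o_\pr(\delta_n)$ for every model
sequence as in (ii).

With probability tending to one, $\nu^{(n)}$ is feasible in \eqref{eq:Estimator}. Comparing
$\hat\nu_n$ with it gives
\[
 \hat\nu_n(\cT)\le\frac mn+\frac{D_n(\nu^{(n)})}{\delta_n}+\delta_n=\mu+o_\pr(1).
\]
By (i), $\hat\nu_n\to\nu$ vaguely on the open set $\{x\ge x_0,\ y>0\}$, which carries the
whole mass $\mu$ of $\nu$. Along almost surely convergent subsequences we thus have
$\liminf\hat\nu_n(O)\ge\nu(O)$ for all open $O\subset\cT$, and
$\limsup\hat\nu_n(\cT)\le\mu$. The portmanteau theorem gives $\hat\nu_n\to\nu$ weakly, and
(ii) follows. \qed

\subsection{Proof of Theorem~\ref{the:Sharpness}}

We recall a classical argument \cite{KS}. Fix $\sigma,D\in\Z_+$. For a finite measure $\rho$
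on $(0,1]$, let $v(\rho)$ be the vector of its moments of orders $\sigma,\dots,\sigma+D$. These
vectors form a convex cone $\cC$. We claim that
\begin{equation}
 \label{eq:Interior}
 2\kappa(j)>D \quad\Longrightarrow\quad v(\nu_j)\text{ is an interior point of }\cC .
\end{equation}
Otherwise a supporting hyperplane gives a nonzero polynomial $Q$ of degree at most $D$
such that $Q\ge0$ on $(0,1]$ and $\int y^\sigma Q\,d\nu_j=0$. Then $Q$ vanishes on the support
of $\nu_j$, and its roots in $(0,1)$ are at least double. This forces $2\kappa(j)\le D$.

We use two consequences of $v(\nu_j)$ being interior.
\begin{enumerate}[(1)]
\item There is a finite measure $\tilde\nu_j\ne\nu_j$ with $v(\tilde\nu_j)=v(\nu_j)$. Indeed,
choose $t\in(0,1)$ which is not an atom of $\nu_j$. For small $\eta>0$ we have
$v(\nu_j)-\eta v(\delta_t)=v(\rho)$ for some finite measure $\rho$, and we take
$\tilde\nu_j=\rho+\eta\delta_t$.
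\item For small $h$, the vector $v(\nu_j)+h$ equals $v(\rho)$ for a measure $\rho$ with
$\|\rho-\nu_j\|=O(|h|)$. Indeed, fix finitely many measures whose moment vectors have
$v(\nu_j)$ in the interior of their convex hull, and mix them into $\nu_j$ with total
weight $O(|h|)$.
\end{enumerate}

In case (a), apply (1) with $j=x$, $\sigma=0$ and $D=S_x$, and replace $\nu_x$ by $\tilde\nu_x$.
The probability of any outcome of $G(x,y)$ is a polynomial in $y$ of degree at most
$S_x$. So neither $\mu$ nor the law of $G_n$ changes.

In case (b), use $\sigma=j-1$ and $D=S_{j-1}$ at each size $2\le j\le x$, so that
$\sigma+D=S_j$ and \eqref{eq:Interior} applies. The vector $(\Lambda_{js}(\nu))_s$ is an
invertible linear function of $v(\nu_j)$, plus a term depending only on larger sizes.
Start from $\nu'=\nu$, and replace $\nu_x$ by $\nu'_x=(1-\eta)\nu_x+\eta\tilde\nu_x$ with $\eta>0$
small. This preserves $\Lambda_{rs}$ for $r\ge x$, and changes it by $O(\eta)$ for $r<x$. For
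$j=x-1,\dots,2$ in turn, use (2) to choose $\nu'_j$ within $O(\eta)$ of $\nu_j$ so that
$\Lambda_{js}(\nu')=\Lambda_{js}(\nu)$ for all $s$. This does not affect the intensities with
$r>j$.

The resulting finite measure $\nu'$ has the same component intensities as $\nu$. Put
$\mu'=\nu'(\cT)$ and $P'=\nu'/\mu'$. Since $\kappa(x)>\frac12$, both $\nu_x$ and $\nu'_x$ give
positive mass to $(0,1)$. Theorem~\ref{the:Intensities}:(ii) with $K=x$ gives mutual
contiguity. Finally, an estimator which converges in probability to a constant under
one of two mutually contiguous sequences has the same limit under the other. \qed

\subsection{Proof of Theorem~\ref{the:Arbitrary}}

We denote the size in the statement by $r$. As in Section~\ref{sec:EstimationProof},
Lemma~\ref{the:Compactness}:(i) applies to $\hat\nu_n$ along almost surely convergent
subsequences. By \eqref{eq:Vague}, it suffices to bound
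\[
 \Delta=\sum_{s\ge\sigma}|b_{rs}(\nu')-b_{rs}(\nu)|, \qquad \sigma=\lceil6r\ln r\rceil,
\]
for a measure $\nu'$ satisfying \eqref{eq:Cyclic} and $\lambda(\nu')\le\lambda(\nu)+1$. All terms
vanish unless $\sigma\le S_r$, so we may assume that $r>40$. Define $\rho_x$ as in
Section~\ref{sec:Uniqueness}. By \eqref{eq:Basic} and \eqref{eq:Mass},
$\sum_x\|\rho_x\|\le A:=1+\mu\E X$.

For a suitable choice of signs, $\Delta=\int f\,d\rho_r$ with
\[
 f(y)=y^{-1}\sum_{s=\sigma}^{S_r}\pm\Bin(S_r,y)(s).
\]
This polynomial lies in $\spn\{y^s:\sigma-1\le s\le S_r-1\}$, and the union bound gives
$|f(y)|\le\binom{S_r}{\sigma}y^{\sigma-1}$. Let $x>3r$ and $L\ge r(x-r)\ge rx/2$. Since
$y^{\sigma-1}e^{-Ly}\le(\sigma-1)!/L^{\sigma-1}$,
\[
 |f(y)|(1-y)^L\le S_r(S_r/L)^{\sigma-1}\le r^2(r/x)^{\sigma-1}.
\]
Lemma~\ref{the:Elimination} with $R=3r\le\sigma-1$ now gives
\[
 \Delta\le A\sup_{x>3r}(2x)^{3r}r^2(r/x)^{\sigma-1}
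 \le A\,r^2(6r)^{3r}\,3^{1-\sigma}.
\]
Because $6\ln3>6.5$, the right side is at most $3Ar^2\,216^r\,r^{-3.5r}$. This is at most
$Ar^{-r}$ for $r>40$. \qed

\begin{thebibliography}{99}

\bibitem{AMR}
Allman, E.S., Matias, C., Rhodes, J.A.: Parameter identifiability in a class of
random graph mixture models. arXiv:1006.0826 (2010)

\bibitem{BR}
Bhattacharya, R.N., Ranga Rao, R.: Normal Approximation and Asymptotic
Expansions. Wiley (1976)

\bibitem{BKL}
Bloznelis, M., Karjalainen, J., Leskel\"a, L.: Assortativity and bidegree
distributions on Bernoulli random graph superpositions. arXiv:2002.11809 (2020)

\bibitem{BKL2}
Bloznelis, M., Karjalainen, J., Leskel\"a, L.: Normal and stable approximation to
subgraph counts in superpositions of Bernoulli random graphs. arXiv:2107.02683
(2021)

\bibitem{BL}
Bloznelis, M., Leskel\"a, L.: Clustering and percolation on superpositions of
Bernoulli random graphs. Random Structures Algorithms \textbf{63} (2023).
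arXiv:1912.13404

\bibitem{BJR}
Bollob\'as, B., Janson, S., Riordan, O.: Sparse random graphs with clustering.
Random Structures Algorithms \textbf{38}, 269--323 (2011)

\bibitem{BCCG}
Borgs, C., Chayes, J.T., Cohn, H., Ganguly, S.: Consistent nonparametric
estimation for heavy-tailed sparse graphs. arXiv:1508.06675 (2015)

\bibitem{BLM}
Boucheron, S., Lugosi, G., Massart, P.: Concentration Inequalities. Oxford
University Press (2013)

\bibitem{CJ}
Chandrasekhar, A.G., Jackson, M.O.: A network formation model based on subgraphs.
arXiv:1611.07658 (2016)

\bibitem{GKL}
Gr\"ohn, T., Karjalainen, J., Leskel\"a, L.: Clique and cycle frequencies in a
sparse random graph model with overlapping communities. arXiv:1911.12827 (2019)

\bibitem{HKV}
van der Hofstad, R., Komj\'athy, J., Vadon, V.: Random intersection graphs with
communities. arXiv:1809.02514 (2018)

\bibitem{KLL}
Karjalainen, J., van Leeuwaarden, J.S.H., Leskel\"a, L.: Parameter estimators of
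sparse random intersection graphs with thinned communities. In: WAW 2018. LNCS,
vol.~10836, pp.~44--58. Springer (2018)

\bibitem{KL}
Karjalainen, J., Leskel\"a, L.: Moment-based parameter estimation in binomial
random intersection graph models. arXiv:1704.04278 (2017)

\bibitem{KS}
Karlin, S., Studden, W.J.: Tchebycheff Systems: With Applications in Analysis and
Statistics. Interscience (1966)

\bibitem{Kurauskas}
Kurauskas, V.: On local weak limit and subgraph counts for sparse random graphs.
J. Appl. Probab. \textbf{59} (2022)

\bibitem{Lindsay}
Lindsay, B.G.: Moment matrices: applications in mixtures. Ann. Statist.
\textbf{17}, 722--740 (1989)

\bibitem{Teicher}
Teicher, H.: Identifiability of finite mixtures. Ann. Math. Statist. \textbf{34},
1265--1269 (1963)

\bibitem{WO}
Wegner, A.E., Olhede, S.C.: Nonparametric inference of higher order interaction
patterns in networks. arXiv:2403.15635 (2024)

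\bibitem{WY}
Wu, Y., Yang, P.: Optimal estimation of Gaussian mixtures via denoised method of
moments. arXiv:1807.07237 (2018)

\bibitem{YL}
Yang, J., Leskovec, J.: Structure and overlaps of ground-truth communities in
networks. ACM Trans. Intell. Syst. Technol. \textbf{5}(2) (2014)

\end{thebibliography}

\end{document}
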